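\documentclass[11pt]{amsart}
\usepackage{amssymb,graphicx}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fe{\mathfrak e}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fn{\mathfrak n}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fv{\mathfrak v}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fso{\mathfrak{so}}
\newcommand\aff{\mathfrak{aff}_1}
\newcommand\heis{\mathfrak{heis}}
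\newcommand\cE{\mathcal E}
\newcommand\p{\partial}
\newcommand\spn[1]{\langle #1\rangle}

\title[Simply transitive ILC structures in dimension five]{Simply transitive integrable Legendrian contact structures in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the local classification of homogeneous integrable Legendrian contact structures on complex five-manifolds. These are the homogeneous compatible systems of second order PDEs for one function of two variables, taken up to point transformations. Doubrov, Medvedev and The found all those with non-trivial isotropy. Among the remaining, simply transitive, structures only the complexifications of real hypersurfaces in $\bbC^3$ had been classified.

We prove that, up to duality, the simply transitive structures form two two-parameter families, thirteen one-parameter families and four isolated models. For each we give an explicit PDE system, the exact range of the parameters and all equivalences, and we decide whether it is self-dual.
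\end{abstract}

\maketitle

\section{Introduction}

An \emph{integrable Legendrian contact (ILC) structure} on a five-manifold $M$ is a pair of integrable rank two distributions $E,V$ whose direct sum is a contact distribution. Exchanging $E$ and $V$ gives the \emph{dual} structure. Throughout, all objects are holomorphic and all statements are local. An ILC structure is then the same thing as a compatible system
\begin{equation}\label{E:PDE}
u_{11}=F,\qquad u_{12}=G,\qquad u_{22}=H
\end{equation}
up to point transformations, where $F,G,H$ are functions of $x,y,u,p=u_1,q=u_2$. The structure is \emph{homogeneous} if its symmetry algebra is transitive on $M$. It is then \emph{simply transitive} if this algebra has dimension five, and \emph{multiply transitive} otherwise.

Doubrov, Medvedev and The \cite{DMT1} classified the multiply transitive structures by Cartan's reduction method. They also gave simply transitive examples whose fundamental binary quartic has root type I or II.

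Later work was directed at CR geometry, since a Levi non-degenerate real hypersurface in $\bbC^3$ complexifies to an ILC structure. The multiply transitive hypersurfaces were derived from \cite{DMT1} in \cite{DMT2}. The simply transitive ones were found by Kossovskiy and Loboda \cite{KL} in the definite case, and by Loboda \cite{Lob} and by Doubrov, Merker and The \cite{DMeT} in general. The paper \cite{DMeT} is the closest to ours. It treats the simply transitive ILC structures which admit an anti-involution exchanging $E$ and $V$. It shows that they are tubes over the affinely homogeneous surfaces of \cite{DKR,EE}, apart from one model with symmetry algebra $\fsl_2\ltimes\bbC^2$.

We remove both restrictions, the isotropy assumption of \cite{DMT1} and the anti-involution of \cite{DMeT}.

\begin{theorem}\label{T:main}
Every simply transitive ILC structure in dimension five is locally equivalent to a system of Table~\ref{Tab:main} or to its dual. Conversely, every system of the table is simply transitive. Apart from the identifications in the last column, no two of these systems are equivalent or dual to each other. The self-dual ones are exactly {\rm T.1--T.5} and {\rm A.1}.
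\end{theorem}

Thus Table~\ref{Tab:main} and \cite[Table 1.1]{DMT1} together contain all homogeneous ILC structures in dimension five.

\begin{table}[ht]
\caption{The simply transitive ILC structures in dimension five}\label{Tab:main}
\renewcommand\arraystretch{1.3}
\resizebox{\textwidth}{!}{$
\begin{array}{|l|c|c|c|l|}\hline
\mbox{Model}&u_{11}&u_{12}&u_{22}&\mbox{Parameters}\\ \hline\hline
\mbox{T.1}&b(b-1)p^{2-a}q^{-b}&-ab\,p^{1-a}q^{1-b}&a(a-1)p^{-a}q^{2-b}&abc\ne0,\mbox{ where }c=1-a-b;\\
&&&&(a,b,c)\mbox{ up to order, not }(1,1,-1)\\
\mbox{T.2}&b(b-1)e^{-p}q^{-b}&-b\,e^{-p}q^{1-b}&e^{-p}q^{2-b}&b\ne0\\
\mbox{T.3}&(q^2-1)e^{-w}&qe^{-w}&e^{-w}&\\
\mbox{T.4}&(\Delta^2-aq^2)\Delta^a&-aq\Delta^a&-a\Delta^a&a\ne0,\pm1,2\\
\mbox{T.5}&\Delta+2bq+q^2/\Delta&b+q/\Delta&1/\Delta&b\ne\pm1;\ b\sim-b\\ \hline
\mbox{C.1}&p^aq^b&0&0&ab(1-a-b)\ne0;\ b\sim1-a-b\\
\mbox{C.2}&e^pq^b&0&0&b\ne0\\
\mbox{C.3}&p^ae^q&0&0&a\ne0\\
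\mbox{C.4}&e^w&0&0&\\
\mbox{C.5}&w^b&0&0&b\ne0,1\\
\mbox{C.6}&(q+\Delta)^2\Delta^a&(q+\Delta)\Delta^a&\Delta^a&a\in\bbC\\ \hline
\mbox{R}&p/z+\Phi_a(z)&0&0&a\in\bbC\\ \hline
\mbox{A.1}&6S^{5/3}-6uS^{4/3}+2(u^2-q)S-2pq&3S^{4/3}-2uS-q^2&2S&\\
\mbox{A.2}&S^{5/3}-2q(S+p)&-q^2&0&\\ \hline
\mbox{B.1}&ap/z&0&0&a\ne0,1,-2\\
\mbox{B.2}&(1-b)p/z&b&-bz/p&b\ne0,1;\ b\sim1-b\\ \hline
\mbox{S.1}&2p(a\theta-1)/d&2(a-1)q\theta/d&2q(1-a/\theta)/d&a\in\bbC\\
\mbox{S.2}&2p(a\theta-1)/d&0&2q(1-1/(a\theta))/d&a\ne0,\pm1;\ a\sim-a\sim1/a\\
\mbox{S.3}&2y(\rho-q)^2(2a\rho+q)&(\rho-q)((2a-1)\rho+q)&(a-1)\rho/y&a\ne\frac12\\ \hline
\end{array}$}
\end{table}

\begin{remark}
In the table and in the rest of the paper,
\begin{gather*}
w=p-\tfrac12q^2,\qquad \Delta=\sqrt{q^2-2p},\qquad z=x-q,\qquad S=p+uq,\\
d=x-y,\qquad \theta=\sqrt{-p/q},\qquad \rho=\sqrt{q^2+p/y}.
\end{gather*}
We put $\Phi_a(z)=z^a$ for $a\ne\pm1$, and $\Phi_a(z)=z^a\ln z$ for $a=\pm1$. Parameters are complex, and each system is taken near a generic point. The choice of branches does not affect the equivalence class.
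\end{remark}

\begin{remark}
The models T, C and R are those whose symmetry algebra has a three-dimensional abelian ideal. The letters stand for tubes, for systems whose solutions are cylinders, and for a family that is ruled on both sides of the duality. The symmetry algebras of the models A, B and S are $\fsl_2\ltimes\bbC^2$, the Borel subalgebra $\fb$ of $\fsl_3$, and $\fsl_2\times\aff$, where $\aff$ is the non-abelian two-dimensional Lie algebra.

The models T.1--T.5 are the complex versions of the tubes in \cite{DMeT}. The model A.1 is the type I example of \cite{DMT1} and the exceptional model of \cite{DMeT}, and C.1 contains the type II examples of \cite{DMT1}. The other twelve rows appear to be new. Every non-zero root type occurs: for instance A.1, A.2, B.1, T.5 and S.1 with $a=\frac14$ have types I, II, III, D and N.
\end{remark}

The paper is arranged as follows. Section~\ref{S:gen} translates the problem into Lie algebra data, and extracts from \cite{DMT1} the criteria by which we rule out additional symmetries. Section~\ref{S:ideal} treats Lie algebras with a three-dimensional abelian ideal, by reducing to two-dimensional groups acting on the projective plane. Section~\ref{S:rest} treats the three remaining Lie algebras and finishes the proof. The Appendix lists generators of the symmetry algebras. No classification of five-dimensional Lie algebras or of homogeneous surfaces is assumed.

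\section{ILC structures and Lie algebra triples}\label{S:gen}

\subsection{Generalities}\label{SS:gen}
The system \eqref{E:PDE} defines $V=\spn{\p_p,\p_q}$ and $E=\spn{D_1,D_2}$, where
\[
D_1=\p_x+p\p_u+F\p_p+G\p_q,\qquad D_2=\p_y+q\p_u+G\p_p+H\p_q.
\]
It is compatible when $D_2F=D_1G$ and $D_2G=D_1H$.

Following \cite{DMeT}, a \emph{triple} $(\fg;\fe,\fv)$ is a five-dimensional Lie algebra with two-dimensional subalgebras $\fe,\fv$ such that $C=\fe\oplus\fv=\ker\sigma$ is a hyperplane on which $\sigma([\cdot,\cdot])$ is non-degenerate. Note that
\begin{equation}\label{E:noideal}
\mbox{no non-zero $X\in C$ satisfies $[X,\fg]\subset C$; in particular $C$ contains no non-zero ideal.}
\end{equation}
A triple defines a left-invariant ILC structure on a Lie group. Every simply transitive structure arises in this way, and two simply transitive structures are equivalent exactly when their triples are isomorphic. So we have to list the triples and discard those with more than five symmetries.

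We pass from triples to equations as in \cite[\S5]{DMT1}. The leaf space $M/V$ is the three-dimensional homogeneous space of $\fg$ with isotropy $\fv$, and $M$ is an open orbit of $\fg$ in its space of contact elements. This orbit is unique, because it meets each fibre $\bbP^2$ in a Zariski open set. The solutions of \eqref{E:PDE} are surfaces in $M/V$ whose stabilizers are the conjugates of $\fe$.

Once $\fg$ and $\fv$ are fixed, an invariant system is determined by the values of $F,G,H$ at one point of the open orbit. Hence the invariant systems depend on three constants, and compatibility can be tested at one point. Two of them give isomorphic triples exactly when they are related by analytic continuation in the orbit and by automorphisms of $\fg$ preserving $\fv$.

\begin{lemma}\label{L:extra}
An ILC structure is not simply transitive in each of the following cases.
\begin{enumerate}
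\item[(a)] It comes from a triple, and a non-zero derivation of $\fg$ preserves $\fe$ and $\fv$.
\item[(b)] It has four linearly independent symmetries annihilating two independent functions.
\item[(c)] It is given by $u_{11}=F(x,q)$, $u_{12}=c$, $u_{22}=0$ with $c$ constant.
\item[(d)] The functions $F,G,H$ depend on $q$ alone, or on $p$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) there is a non-zero symmetry vanishing at a given generic point. In (c), apply (b) to $\p_y,\p_u,x\p_u,x\p_y+cx^2\p_u$, whose prolongations annihilate $x$ and $q$.

In (d), with variable $q$, compatibility reads $F'H=GG'$ and $G'H=GH'$. If $H=0$, then $G$ is constant and (c) applies. Otherwise $G=cH$ and $F=c^2H+c'$ with constants $c,c'$. Replacing $y$ by $y+cx$ gives $(F,G,H)=(c',0,H(q))$. Now apply (b) to $\p_x,\p_u,x\p_u,x\p_x+c'x^2\p_u$, which annihilate $y$ and $q$.
\end{proof}

\subsection{Harmonic curvature and null planes}
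Put $f=Fr^2+2Grs+Hs^2$. The harmonic curvature is the binary quartic $Q=(s\p_p-r\p_q)^2f$, that is,
\begin{equation}\label{E:Q}
Q=F_{qq}r^4+2(G_{qq}-F_{pq})r^3s+(F_{pp}-4G_{pq}+H_{qq})r^2s^2+2(G_{pp}-H_{pq})rs^3+H_{pp}s^4.
\end{equation}
This is \cite[(3.3)]{DMT1} with $s$ replaced by $-s$. It vanishes identically exactly when the structure is flat, that is, equivalent to $u_{ij}=0$. The root types I, II, D, III, N correspond to the multiplicities $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$.

A point $(r:s)$ determines the lines $\ell_E=\spn{rD_1+sD_2}$ and $\ell_V=\spn{s\p_p-r\p_q}$. We call $\ell_E\oplus\ell_V$ a \emph{null plane}, and a \emph{root plane} if $Q(r,s)=0$. By the coordinate-free description of $Q$ in \cite[\S2]{DMeT}, root planes and their multiplicities are preserved by equivalences and by duality.

Let $t$ be a function, $D=D_1+tD_2$ and $W=t\p_p-\p_q$. Then
\[
[W,D]=(Wt)D_2+(WF+tWG-Dt)\p_p+(WG+tWH)\p_q.
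\]
So the field of null planes $\spn{D,W}$ is integrable if and only if
\begin{equation}\label{E:null}
Wt=0,\qquad Dt=WF+2tWG+t^2WH.
\end{equation}
In particular, $\spn{D_1,\p_q}$ is integrable if and only if $F_q=0$, and symmetrically $\spn{D_2,\p_p}$ is integrable if and only if $H_p=0$.

\begin{example}\label{Ex:III}
Let $F=ap/z+\Phi(z)$ and $G=H=0$, with $a\ne0$. Then $Q=r^3(F_{qq}r-2F_{pq}s)$ has type III, and the triple root plane $\spn{D_2,\p_p}$ is integrable. The simple root is $t=p/z+z^2\Phi''/(2a)$, and $Wt=(z^3\Phi'')'/(2az)$. Hence the simple root plane is not integrable if $(z^3\Phi'')'\ne0$. If $\Phi$ is constant, then $Wt=WF=0$ and $Dt=(a-1)p/z^2+\Phi/z$. In that case it is integrable exactly when $a=1$ and $\Phi=0$.
\end{example}

\subsection{Multiply transitive structures}
We use the following part of the classification in \cite{DMT1}, keeping its labels. The first part of a label is the root type, and $\heis$ is the three-dimensional Heisenberg algebra.

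\begin{theorem}[{\cite[Theorem 1.1, Tables 1.1, 1.2, A.1--A.3]{DMT1}}]\label{T:DMT}
Up to duality, a non-flat multiply transitive structure with symmetry algebra $\fs$ and isotropy $\fk$ is one of the following.
\begin{itemize}
\item A type {\rm N} system $(F,G,H)=(F(x,q),c,0)$ with $c$ constant and $F_{qq}\ne0$. Here $\fs$ is solvable or equals $(\fso_3\ltimes\bbC^3)\times\bbC$.
\item {\rm D.7}: $(p^2,0,\lambda q^2)$ with $\lambda\ne-1$. Here $\fs=\fsl_2\times\fsl_2\times\bbC$, or $\fs=\fsl_2\times(\bbC\ltimes\heis)$ if $\lambda=0$.
\item {\rm D.6-2}: a system $(F(p),0,0)$ with $[\fs,\fs]=\heis\times\bbC$.
\item {\rm III.6-1}: $(p/z,0,0)$, with $\fs$ solvable.
\item {\rm D.6-1}, {\rm D.6-3}$_\infty$, {\rm III.6-2}, with $\fs=\fsl_2\ltimes\heis$, $\fso_3\ltimes\bbC^3$, $\fgl_2\ltimes\bbC^2$ respectively. The line $\fk$ projects onto a Cartan subalgebra of the Levi quotient. The system {\rm D.6-1} is $(w(w+q^2),qw,w)$.
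\item {\rm D.6-3} or {\rm D.6-4}, with $\fs=\fsl_2\times\fsl_2$. The line $\fk$ projects onto a Cartan subalgebra of each factor. The system {\rm D.6-4} is $(0,(1+pq)/u,0)$.
\end{itemize}
In particular, a homogeneous structure of type {\rm I} or {\rm II} is simply transitive.
\end{theorem}

\begin{prop}\label{P:MT}
Suppose that a triple $(\fg;\fe,\fv)$ defines a non-flat multiply transitive structure. Then, up to duality, one of the following holds.
\begin{enumerate}
\item The type is {\rm N} and the root plane $\ell_E\oplus\ell_V$ is integrable. The symmetries that annihilate all first integrals of $V+\ell_E$ and of $E+\ell_V$ commute with each other.
\item The model is {\rm D.7}, {\rm D.6-2} or {\rm III.6-1}, and both root planes are integrable. If the type is {\rm D} and $\fg$ is solvable, then $[\fg,\fg]$ is at most two-step nilpotent.
\item The model is {\rm D.6-1} or {\rm D.6-3}$_\infty$, and it determines the triple.
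\item The model is {\rm III.6-2}, and $\fg$ is $\fsl_2\ltimes\bbC^2$ or $\fb$. Each of these carries only one such triple.
\item The model is {\rm D.6-3} or {\rm D.6-4}, and $\fg=\fsl_2\times\aff$. The model {\rm D.6-4} determines the triple.
\end{enumerate}
\end{prop}

\begin{proof}
In type N the root plane is $\spn{D_2,\p_p}$, which is integrable. The first integrals in question are the functions of $x$ and the functions of $q-cx$. A point symmetry annihilating $x$ and $q$ has the form $(\alpha y+g)\p_y+(\alpha u+h)\p_u$, where $\alpha,g,h$ are functions of $x$. Invariance of the equation $u_{11}=F$ reads
\[
\alpha''(u-qy)+2\alpha'(p-cy)+\alpha F+h''-qg''-2cg'=0.
\]
Hence $\alpha'=0$, and then $F_{qq}\ne0$ forces $\alpha=0$. Fields of the form $g\p_y+h\p_u$ commute. This proves (1).

In D.7 and D.6-2, $Q$ is a multiple of $r^2s^2$ and $F_q=H_p=0$. The model III.6-1 is covered by Example~\ref{Ex:III}. The derived algebra of a maximal solvable subalgebra of $\fs$ is abelian or $\heis\times\bbC$ in D.7 and D.6-2. This proves (2).

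In the other cases $\fg$ is a subalgebra of codimension one in $\fs$, complementary to $\fk$. Conjugating $\fg$ by $\exp\fk$ does not change the isomorphism class of the triple.

Let $\fs=\fsl_2\ltimes\fr$ with $\fr$ the radical. If $\fg\not\supset\fr$, then $\fg$ contains a Levi subalgebra, and $\fg\cap\fr$ is an invariant subalgebra of codimension one in $\fr$. This happens only for $\fg=\fsl_2\ltimes\bbC^2=[\fs,\fs]$ in III.6-2. If $\fg\supset\fr$, then $\fg/\fr$ is a Borel subalgebra not containing the image of $\fk$, and $\exp\fk$ is transitive on these. For III.6-2 such a $\fg$ is isomorphic to $\fb$. This proves (3) and (4).

A subalgebra of codimension one in $\fsl_2\times\fsl_2$ is the product of one factor with a Borel subalgebra of the other. Again $\exp\fk$ is transitive on the admissible Borel subalgebras. In D.6-4 the symmetry $x\leftrightarrow y$ exchanges the factors. This proves (5).
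\end{proof}

\subsection{The Lie algebras}
The role of abelian ideals was observed in \cite{KL,DMeT}. The next lemma is the contact case of a result in \cite[\S3]{DMeT}, and we include the short proof.

\begin{lemma}\label{L:algebras}
The Lie algebra of a triple has a three-dimensional abelian ideal, or it is one of $\fsl_2\ltimes\bbC^2$, $\fb$, $\fsl_2\times\aff$. These three algebras have no such ideal.
\end{lemma}

\begin{proof}
A non-solvable $\fg$ is $\fsl_2\ltimes\bbC^2$, $\fsl_2\times\aff$ or $\fsl_2\times\bbC^2$. The last is excluded by \eqref{E:noideal}, since its centre meets $C$.

Let $\fg$ be solvable, and let $\fa$ be a maximal abelian ideal. Since $\fa\cap C$ is isotropic, $\dim\fa\le3$. By Lie's theorem $\fa$ is its own centralizer, so $\fg/\fa$ embeds in $\fgl(\fa)$. If $\dim\fa<3$, then $\dim\fa=2$ and $\fg/\fa$ is a Borel subalgebra of $\fgl_2$. The centralizer of an element acting on $\fa$ as the identity is a complement to $\fa$, so $\fg\cong\fb$. The last assertion follows by looking at the nilradicals.
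\end{proof}

\section{Lie algebras with a three-dimensional abelian ideal}\label{S:ideal}

In this section we prove Theorem~\ref{T:main} for the triples in which $\fg$ has a three-dimensional abelian ideal $\fa$. They give the models T, C and R.

\subsection{The action on the projective plane}
By \eqref{E:noideal}, $L=\fa\cap C$ is a plane, and it is Lagrangian in $C$. So $\sigma([\cdot,\cdot])$ is a perfect pairing of $\fg/\fa=C/L$ with $L$. This says that $\fg/\fa$ embeds as a two-dimensional subalgebra $\fh\subset\mathfrak{pgl}(\fa^*)$ with an open orbit $\Omega\subset\bbP(\fa^*)$ through $[\sigma|_\fa]$.

Call $\fa$ \emph{special} if some element of $\fg$ acts on it as a non-zero operator of square zero. If $\fa$ is not special, then it is the only three-dimensional abelian ideal. Indeed, an element of another such ideal, not lying in $\fa$, would act on $\fa$ in just this way.

\begin{lemma}\label{L:h}
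In suitable affine coordinates $(p,q)$ on $\bbP(\fa^*)$, either $\fh$ is one of
\begin{align*}
\fh_1&=\spn{p\p_p,\ q\p_q},&\fh_2&=\spn{\p_p,\ q\p_q},\\
\fh_3&=\spn{\p_p,\ \p_q+q\p_p},&\fh_4&=\spn{\p_q+q\p_p,\ 2p\p_p+q\p_q},
\end{align*}
or $\fa$ is special and $\p_p\in\fh$. The invariant foliations of $\Omega$ by lines are as follows.
\begin{itemize}
\item For $\fh_1$: the pencils on which $q$, $p$ or $p/q$ is constant.
\item For $\fh_2$: the pencils on which $q$ or $p$ is constant.
\item For $\fh_3$: the pencil on which $q$ is constant.
\item For $\fh_4$: the same pencil, and the two families of tangents to the conic $w=0$.
\item In the remaining case: only pencils.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\fh$ be abelian. Its preimage in $\fgl(\fa^*)$ is a three-dimensional space of commuting operators which maps $\sigma|_\fa$ onto all of $\fa^*$. A commutative associative algebra with a cyclic vector in $\bbC^3$ has dimension three. So the preimage is such an algebra, in its regular representation. The four possibilities
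\[
\bbC^3,\qquad\bbC\times\bbC[\epsilon]/(\epsilon^2),\qquad\bbC[\epsilon]/(\epsilon^3),\qquad\bbC[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^2
\]
give $\fh_1,\fh_2,\fh_3$ and $\spn{\p_p,\p_q}$. In the last case $\fg/\fa$ acts by a character plus operators of square zero, so $\fa$ is special.

If $\fh$ is not abelian, a generator $n$ of the derived algebra of $\fg/\fa$ acts nilpotently on $\fa$. If it has rank one, then $\fa$ is special and $n$ is conjugate to $\p_p$. If it has rank two, an operator $h$ with $[h,n]=n$ is determined up to $\spn{1,n,n^2}$. The terms in $n$ and $n^2$ are removed by conjugation, and $\fh=\fh_4$.

The leaf of an invariant foliation through a base point is the orbit of some $\alpha X_1+\beta X_2$, where $X_1,X_2$ is the displayed basis of $\fh_i$. Take the base points $(1,1)$, $(0,1)$, $(0,0)$, $(-\frac12,0)$. Velocity and acceleration there are parallel when, respectively,
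\[
\alpha\beta(\alpha-\beta)=0,\qquad\alpha\beta=0,\qquad\beta=0,\qquad\alpha(\alpha^2-\beta^2)=0.
\]
These give the listed foliations. Finally, a foliation by lines is a curve in $\bbP(\fa)$. A curve invariant under a rank one nilpotent operator is an orbit or consists of fixed points, so it is a line.
\end{proof}

The normalizers of these algebras in $\mathrm{PGL}_3$ act as follows. For $i\le3$ the normalizer of $\fh_i$ acts on $\fh_i$ through the automorphisms of the associative algebra above. So for $\fh_1$ it permutes the three weights, and for $\fh_2$ it rescales $\p_p$ and fixes $q\p_q$. For $\fh_3$ it is transitive on the characters that do not vanish on $\p_p$. The normalizer of $\fh_4$ is a Borel subgroup of the group of the conic. In it, the stabilizer of $(-\frac12,0)$ is generated by $q\mapsto-q$.

\subsection{Translation-invariant systems}\label{SS:transl}
Suppose that $\fe$ or $\fv$ meets $\fa$ trivially. By duality we assume $\fv\cap\fa=0$. Then $\fa=\spn{\p_x,\p_y,\p_u}$, the algebra $\fg$ acts by affine maps, and $f$ depends only on $(p,q)$. These are affine coordinates on $\bbP(\fa^*)$, which we adapt to Lemma~\ref{L:h}.

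The rank of the quadratic form $f$ is $2-\dim(\fe\cap\fa)$. Rank zero is the flat case. In rank one each solution is a cylinder, so it maps to a line in the $(p,q)$-plane, and these lines form an invariant foliation. If $\fa$ is special, we may assume $x\p_u\in\fg$. Then $f$ depends on $q$ alone and Lemma~\ref{L:extra}(d) applies. So we assume that $\fa$ is not special.

The fields $x\p_u$, $y\p_u$, $x\p_x$, $y\p_y$, $x\p_y$ induce $\p_p$, $\p_q$, $-p\p_p$, $-q\p_q$, $-q\p_p$. This gives a lift $X\mapsto\tilde X$ of each $\fh_i$. The Euler field $\cE=x\p_x+y\p_y+u\p_u$ fixes $p,q$ and rescales $f$, so constant factors in $f$ are immaterial. Thus $\fg$ is spanned by $\fa$ and the fields $\tilde X+\chi(X)\cE$, for a character $\chi$ of $\fh$. For $\fh_2$ and $\fh_3$ we have $\chi(\p_p)\ne0$, since $\fa$ is not special.

\subsubsection*{Abelian $\fh$, rank two}
The Legendre transform $\psi(p,q)=px+qy-u$ of a solution is defined up to affine functions, and $f$ is the inverse of its Hessian. Conversely, any $\psi$ with non-degenerate Hessian gives a compatible system. Invariance means that $X\psi-\chi(X)\psi$ is affine for all $X\in\fh$.

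Suppose that $\chi$ is not a weight of $\fh$ on the affine functions. Then we can add an affine function to make $\psi$ an eigenfunction. Using the normalizer, we get
\[
\psi=p^aq^b\ \ (\fh_1),\qquad\psi=e^pq^b\ \ (\fh_2),\qquad\psi=e^w\ \ (\fh_3).
\]
The Hessian is non-degenerate if $abc\ne0$, if $b\ne0$, and always, respectively. Inverting it gives T.1--T.3. In the first case $\psi$ extends to a monomial of degree one on $\fa^*$, whose exponents $(a,b,c)$ are permuted by the normalizer. The exponents $(1,1,-1)$ give the flat model.

If $\chi$ is a weight, then $\fh=\fh_1$, and after a permutation $\chi=0$. So $p\psi_p$ and $q\psi_q$ are affine, which gives $\psi=a\ln p+b\ln q$ modulo affine functions. The system is then D.7 or flat.

\subsubsection*{Abelian $\fh$, rank one}
The invariant foliation is a pencil, and we choose coordinates in which it is $q=\mathrm{const}$. For one of the two pencils of $\fh_2$ this exchanges $p$ and $q$. Then $G=H=0$, compatibility is automatic, and $F$ is an eigenfunction of $\fh$. Hence
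\[
F=p^aq^b\ \ (\fh_1),\qquad F=e^pq^b\mbox{ or }p^ae^q\ \ (\fh_2),\qquad F=e^w\ \ (\fh_3).
\]
The permutation that preserves the pencil of $\fh_1$ is $y\leftrightarrow u$. It replaces $F(p,q)$ by $-qF(-p/q,1/q)$, and hence $b$ by $1-a-b$. If $a=0$ or $b=0$, then Lemma~\ref{L:extra}(d) applies. This leaves C.1--C.4.

\subsubsection*{The case $\fh=\fh_4$}
Here $\fg$ is spanned by $\fa$ and
\begin{equation}\label{E:h4}
y\p_u-x\p_y,\qquad y\p_y+2u\p_u-\gamma\cE
\end{equation}
for some $\gamma\in\bbC$. With $\eta=qr+s$, the invariant systems are
\[
f=\Delta^\gamma\,(k_1\Delta^2r^2+2k_2\Delta r\eta+k_3\eta^2).
\]
The number $\gamma$ is an invariant. The constants $k=(k_1,k_2,k_3)$ are determined up to a common factor and the sign of $k_2$. At the point $q=0$, $\Delta=1$ we have $\Delta_p=-1$ and $\Delta_q=0$, and compatibility becomes
\[
k_2(k_1-k_3)=0,\qquad k_3(k_3+\gamma k_1)=(\gamma+1)k_2^2.
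\]
At the same point the operator $s\p_p-r\p_q$ takes $\Delta$ to $-s$ and $\eta$ to $-r^2$, and its square takes $\Delta$ to $r^2-s^2$. Therefore
\begin{multline*}
Q=((\gamma+2)k_1+2k_3)r^4+6(\gamma+1)k_2r^3s+\gamma((\gamma+2)k_1+5k_3)r^2s^2\\
+2(\gamma^2-1)k_2rs^3+\gamma(\gamma-2)k_3s^4.
\end{multline*}
One solution is $\gamma=-1$, $k=(0,1,0)$, which is flat. The other non-zero solutions are:
\begin{equation}\label{E:h4list}
\begin{array}{llll}
\mbox{C.5:}&k=(1,0,0),&\gamma=2b-2,&Q=4b\,r^2(\tfrac12r^2+(b-1)s^2);\\[2pt]
\mbox{T.4:}&k=(1,0,-a),&\gamma=a\ne0,-1,&Q=(2-a)(r^4+a^2s^4)+2a(1-2a)r^2s^2;\\[2pt]
\mbox{T.5:}&k=(1,b,1),\ b\ne\pm1,&\gamma=-1,&Q=3(r^2-s^2)^2;\\[2pt]
\mbox{C.6:}&k=(1,1,1),&\gamma=a,&Q=(r+s)^2P_a,
\end{array}
\end{equation}
where $P_a=(a+4)r^2+(4a-2)rs+a(a-2)s^2$.

Four parameter values must be discarded. The system C.5 is flat for $b=0$. For $b=1$ it has the symmetries $\p_y,\p_u,e^x\p_y,e^x\p_u$, so Lemma~\ref{L:extra}(b) applies. The system T.4 with $a=2$ is D.6-1, up to a constant factor in $f$. For $a=1$ it has $\psi=-\Delta$, so its solutions are the translates of a central quadric. It is then of type D and invariant under $\fso_3\ltimes\bbC^3$, so it is D.6-3$_\infty$.

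\subsection{Both subalgebras meet the ideal}\label{SS:ruled}
Now $\fe\cap\fa$ and $\fv\cap\fa$ are lines spanning $L$. The point $\fv\cap\fa\in\bbP(\fa)$ is fixed by $\fv+\fa$, but not by $\fg$, in view of \eqref{E:noideal}. Its orbit is therefore a curve $\Lambda_\fv$, which gives an invariant foliation of $\Omega$ by lines. Define $\Lambda_\fe$ in the same way.

By Lemma~\ref{L:h} each of these curves is a line or a conic. They are not the same line, since $L$ would then be an ideal. If a conic occurs, then $\fh=\fh_4$, the conic is unique, and the only invariant line is tangent to it. By duality we assume that $\Lambda_\fv$ is a conic if either curve is.

Assigning to a point of $M/V$ its isotropy in $\fa$ gives a submersion onto $\Lambda_\fv$, whose fibres are the orbits of $\fa$. Take a projective parameter $x$ on $\Lambda_\fv$, and straighten two elements of $\fa$. This gives
\[
\fa=\spn{\p_y,\ \p_u,\ x\p_y+\tfrac12\varepsilon x^2\p_u},
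\]
with $\varepsilon=0$ for a line and $\varepsilon=1$ for a conic. If $\Lambda_\fe$ is a line, we place its common point with $\Lambda_\fv$ at $x=\infty$, and we may assume $\Lambda_\fe=\bbP\spn{\p_y,\p_u}$.

Each solution is invariant under a point of $\Lambda_\fe$. If $\Lambda_\fe$ is a line, then $q$ is constant on solutions, so $G=H=0$. If it is the conic, a solution is invariant under some $(x-c)\p_y+\frac12(x^2-c^2)\p_u$. Then $q=\frac12(x+c)$ on it, so $G=\frac12$ and $H=0$. Invariance of the system under $\fa$ gives
\[
F=F(x,p,q),\qquad(\varepsilon x-q)F_p=\varepsilon-2G.
\]
For two lines or two conics we get $F_p=0$, and Lemma~\ref{L:extra}(c) applies. In the remaining case
\[
u_{11}=p/z+\Phi(x,q),\qquad u_{12}=u_{22}=0.
\]

The vector fields commuting with $\fa$ are $g(x)\p_y+h(x)\p_u$. The time one flow of such a field adds $m'+zg''-m/z$ to $\Phi$, where $m=h'-xg'$. Since $\fh=\fh_4$, the algebra $\fg$ contains, modulo fields of this kind,
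\[
\p_x+y\p_u\qquad\mbox{and}\qquad x\p_x+(a+1)y\p_y+(a+2)u\p_u
\]
for some $a\in\bbC$. After translating $y$ and $u$ by functions of $x$, the first field belongs to $\fg$ exactly, and then $\Phi=\Phi(z)$. Invariance under the second, with its correction $g\p_y+h\p_u$, reads
\[
z\Phi'-a\Phi=m'+zg''-m/z.
\]
The left side depends on $z$ only, so $m$ and $g''$ are constant. Hence $\Phi$ is a multiple of $\Phi_a$ modulo $\spn{z,1/z}$. The terms $z$ and $1/z$ are removed by the flows above. If the multiple is zero, the system is III.6-1. Otherwise a common rescaling of $y$ and $u$ gives the model R.

\subsection{Equivalences}
In all models T, C, R the ideal $\fa$ is not special, so it is unique. The pair $(\dim\fe\cap\fa,\ \dim\fv\cap\fa)$ equals $(0,0)$, $(1,0)$, $(1,1)$ respectively, which separates the three groups. It also shows that no model C is self-dual. In R, the curve $\Lambda_\fv$ is a conic and $\Lambda_\fe$ is a line, so R is not self-dual either. The parameter of R is determined by the weights of $\fg$ on $\fa$.

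An isomorphism between triples of the groups T or C is induced by a linear map of $\fa$. It preserves the conjugacy class of $\fh$, and for C also the invariant foliation. It therefore comes from the normalizer of $\fh$, whose effect was accounted for in \S\ref{SS:transl}. The models C.2 and C.3 are distinct because the leaves of their pencils are orbits of a nilpotent and of a semisimple element respectively.

Finally, the models T are self-dual \cite[\S4]{DMT2}. Their solutions are the translates of a surface $\Sigma$, and those of the dual are the translates of $-\Sigma$.

\subsection{The symmetry dimension}
It remains to show that the models T, C, R are simply transitive. Cases (4) and (5) of Proposition~\ref{P:MT} are excluded by the ideal $\fa$. Case (3) is excluded because its two triples are the discarded members $a=2,1$ of T.4. So we must show that $Q\ne0$ and that (1) and (2) fail.

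A root plane is invariant under $\fg$. In the groups T and C its slope $t$ thus depends only on $(p,q)$. If the plane is integrable, then $Wt=0$ by \eqref{E:null}, so $\ell_V$ is tangent to one of the foliations of Lemma~\ref{L:h}. The pencil $q=\mathrm{const}$ gives an integrable plane exactly when $H_p=0$, and the pencil $p=\mathrm{const}$ exactly when $F_q=0$.

\subsubsection*{The models {\rm T.1--T.3}}
In T.1 we have $H_p=0$ only for $a=1$. By symmetry, the other two pencils require $b=1$ and $c=1$. If no exponent equals $1$, there is no integrable root plane, and $Q\ne0$ because $G_{qq}-F_{pq}=-2b^2(a-1)(b-1)$ at $p=q=1$. In T.2 and T.3 we have $H_{pp}\ne0$, and in T.2 also $F_q\ne0$ unless $b=1$. So again $Q\ne0$ and no root plane is integrable.

There remain T.1 with $a=1$ and $b\ne\pm1$, and T.2 with $b=1$. After exchanging $x$ and $y$ in the latter, they are
\[
(F,G,H)=(b(b-1)pq^{-b},\,-bq^{1-b},\,0),\qquad(F,G,H)=(pe^{-q},\,-e^{-q},\,0).
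\]
In both, $Q=F_{qq}r^4\ne0$, with root plane $\spn{D_2,\p_p}$. The first integrals of $V+\ell_E$ and of $E+\ell_V$ are functions of $x$ and $q$. The symmetries $\p_u$ and $y\p_y+u\p_u$ annihilate $x$ and $q$, but they do not commute. So (1) fails.

\subsubsection*{The models {\rm C.1--C.4}}
Here $Q=r^2(F_{qq}r^2-2F_{pq}rs+F_{pp}s^2)$ with $(F_{pq},F_{pp})\ne(0,0)$. Thus $Q$ is neither zero nor of type N. Since $F_q\ne0$, the pencil $p=\mathrm{const}$ does not give an integrable plane. Nor does the third pencil of C.1, by the symmetry $b\sim1-a-b$. So at most one root plane is integrable, and (2) fails.

\subsubsection*{The models with $\fh=\fh_4$}
By \eqref{E:h4list}, C.5 has type II. The model T.4 has type I, because $a\ne0,2$ and $(2a-1)^2-(a-2)^2=3(a^2-1)\ne0$.

If $\gamma\ne0$, then $[\fg,\fg]$ is spanned by $\fa$ and $y\p_u-x\p_y$, and it is three-step nilpotent. So (2) fails for T.5, and for every member of C.6 of type D. Note here that C.6 has type II when $a=0$, since $P_0=2r(2r-s)$.

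We have $P_a(1,-1)=(a-2)(a-3)$, with $P_2=6r(r+s)$ and $P_3=(r+s)(7r+3s)$. Hence C.6 is never flat or of type N, and it has type III only for $a=2,3$. For $a=2$ the simple root plane is $\spn{D_2,\p_p}$, and $H_p\ne0$. For $a=3$ the simple root is none of the directions $r=0$, $r=\pm s$ of the three foliations. In both cases (2) fails.

Finally, R has type III. We have $(z^3\Phi_a'')'\ne0$ for $a\ne0$, and $\Phi_0=1$. By Example~\ref{Ex:III} the simple root plane is never integrable, so (2) fails.

\section{The three remaining Lie algebras}\label{S:rest}

For each algebra we first normalize $\fv$, and then solve the compatibility equations for the three constants $k=(k_1,k_2,k_3)$ of an invariant system. In every realization below, invariance of the displayed systems is checked by prolonging the five generators.

\subsection{The algebra $\fsl_2\ltimes\bbC^2$}
By \eqref{E:noideal} the radical meets $C$ in a line, so it cannot meet both $\fe$ and $\fv$. By duality we assume that it meets $\fv$ trivially. Then $\fv$ projects onto a Borel subalgebra of $\fsl_2$. The weights of a Cartan element on $\bbC^2$ are $\pm1$, not $0$ or $2$, so $\fv$ is conjugate to a Borel subalgebra of the Levi factor. We use the realization from \cite[proof of Theorem 3.1]{DMT1}:
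\begin{equation}\label{E:realA}
\p_y,\quad x\p_y+\p_u,\quad\p_x,\quad2x\p_x+y\p_y-u\p_u,\quad x^2\p_x+xy\p_y+(y-xu)\p_u.
\end{equation}
The open orbit is $S\ne0$, and the invariant systems are
\[
F=k_1S^{5/3}-2k_2uS^{4/3}+(k_3u^2-2q)S-2pq,\qquad G=k_2S^{4/3}-k_3uS-q^2,\qquad H=k_3S.
\]
At $u=q=0$, $p=1$, the compatibility equations and the quartic are
\[
k_1k_2=9k_3,\qquad4k_2^2=3k_1k_3,\qquad Q=\tfrac29rs\,(18r^2+5k_1rs+4k_2s^2).
\]
So either $k_2=k_3=0$, or $k_2=k_1^2/12$ and $k_3=k_1^3/108$. A common rescaling of $y$ and $u$ normalizes a non-zero $k_1$, and it is an additional symmetry if $k=0$. This leaves $k=(6,3,2)$ and $k=(1,0,0)$, which are A.1 and A.2. They have types I and II, so they are simply transitive and inequivalent.

In A.2 a solution $u=y/(x+c)+h(x)$ is invariant under $(x+c)\p_y+\p_u$. Thus $\fe$ meets the radical while $\fv$ does not, and A.2 is not self-dual. In A.1 we have $u_{22}\ne0$, so no solution is invariant under a non-zero element of the radical. The dual of A.1 is therefore again one of the systems above. Having type I, it is A.1.

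\subsection{The Borel subalgebra of $\fsl_3$}
Write $\fb=\ft\ltimes\fn$, where $\fn=\spn{X,Y,Z}$ is spanned by root vectors with $[X,Y]=Z$. Let $T_0\in\ft$ have weight $1$ on both $X$ and $Y$, and let $T_1\in\ft$ be non-zero with $[T_1,Z]=0$.

\begin{lemma}
If both $\fe$ and $\fv$ meet $\fn$, then the structure is multiply transitive.
\end{lemma}

\begin{proof}
By \eqref{E:noideal}, $C\cap\fn$ is a plane complementary to $Z$. After conjugation it is $\spn{X,Y}$, and $\fe\cap\fn$, $\fv\cap\fn$ are distinct lines in it. The projections of $\fe$ and $\fv$ to $\ft$ are lines that preserve $\fe\cap\fn$ and $\fv\cap\fn$ respectively. They are distinct, since $\fe+\fv+\fn=\fg$. Only the multiples of $T_0$ preserve a line of $\spn{X,Y}$ other than $\spn X$ and $\spn Y$. So at least one of our two lines is $\spn X$ or $\spn Y$.

If the lines are $\spn X$ and $\spn Y$, then $\fe$ and $\fv$ lie in their normalizers $\ft+\spn{X,Z}$ and $\ft+\spn{Y,Z}$. So $\operatorname{ad}T_1$ preserves $\fe$ and $\fv$, and Lemma~\ref{L:extra}(a) applies.

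Otherwise, up to duality and automorphisms, $\fe\cap\fn=\spn X$ and $\fv=\spn{X+Y,T_0}$. Then $\fv$ is the isotropy at $(0,1,0)$ of the realization
\[
X=\p_x,\quad Y=x\p_u-y\p_x,\quad Z=\p_u,\quad T_0=-x\p_x-2u\p_u,\quad y\p_y-u\p_u.
\]
Some solution is invariant under $\p_x$. It is not an $\fn$-orbit $y=\mathrm{const}$, so it has the form $u=\varphi(y)$. Since $\fe+\fn+\spn{T_0}=\fg$, all nearby solutions are obtained from it by $\fn$ and $T_0$:
\[
u=c_1\varphi(y)+c_2x+\tfrac12c_2^2y+c_3.
\]
The three constants are essential, so $\varphi$ is not constant. The fields $\p_x,\p_u,\varphi\p_x,\varphi\p_u$ permute these surfaces and annihilate $y$ and $p$. Apply Lemma~\ref{L:extra}(b).
\end{proof}

By duality we now assume $\fv\cap\fn=0$. Then $\fv$ is abelian and contains a conjugate of $T_0$, so it is conjugate to $\ft$. The corresponding realization is
\begin{equation}\label{E:realB}
\p_y,\quad\p_u,\quad\p_x+y\p_u,\quad x\p_x+u\p_u,\quad y\p_y+u\p_u.
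\end{equation}
The invariants of $\fn$ are $p$ and $z$, and the invariant systems are $(F,G,H)=(k_1p/z,\,k_2,\,k_3z/p)$. Compatibility reads
\[
k_1(k_2+k_3)=0,\qquad k_3(k_1+k_2-1)=0.
\]
The automorphisms of $\fb$ preserving $\ft$ are generated by the torus and by the exchange of the simple roots. The latter is induced by $(x,y,u)\mapsto(y,x,xy-u)$ and sends $k$ to $(-k_3,1-k_2,-k_1)$. Up to this involution, there are three kinds of solutions:
\begin{itemize}
\item $k_1=k_3=0$, which is flat;
\item $k=(a,0,0)$ with $a\ne0$, which is B.1;
\item $k=(1-b,b,-b)$ with $b\ne0,1$ and $b\sim1-b$, which is B.2.
\end{itemize}
In the last two cases $k_1k_3=k_2(k_2-1)$. This says that $p$ and $z$ are dependent on each solution, so $\fe\cap\fn\ne0$. Hence these triples are not self-dual, and duality produces no further identifications.

For B.2, at $p=z=1$ we find $Q=2(r-s)((1-b)r^3+bs^3)$. This has type I, so B.2 is simply transitive.

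The system B.1 has type III, and for $a=1$ it is III.6-1. For $a\ne1$, Example~\ref{Ex:III} leaves only case (4) of Proposition~\ref{P:MT}, which accounts for a single triple on $\fb$ up to duality. For $a=-2$ the system has the additional symmetry $x^2\p_x-u\p_y$, so this is that triple. All other values of $a$ give simply transitive structures.

\subsection{The algebra $\fsl_2\times\aff$}
Write $\aff=\spn{T,U}$ with $[T,U]=U$. By \eqref{E:noideal}, $U\notin C$. Also $C$ contains no Borel subalgebra of $\fsl_2$, since its nilpotent elements would violate \eqref{E:noideal}. So each of $\fe,\fv$ is of one of three kinds.
\begin{itemize}
\item[$(o)$] It meets $\fsl_2$ trivially. It is then the graph of an embedding $\aff\to\fsl_2$.
\item[$(n)$] It meets $\fsl_2$ in a nilpotent line.
\item[$(s)$] It meets $\fsl_2$ in a semisimple line $\fh'$. It then lies in $\fh'\times\aff$, so it is conjugate to $\fh'\times\spn T$.
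\end{itemize}
Since $C\cap\aff$ is a line, at most one of $\fe,\fv$ is of kind $(s)$.

\begin{lemma}\label{L:S}
Triples of kinds $(n,n)$ and $(o,o)$ are multiply transitive. Up to duality, at most one other non-flat triple on $\fsl_2\times\aff$ is multiply transitive, and it is of kind $(n,o)$.
\end{lemma}

\begin{proof}
In kind $(n,n)$, let $X\in\fe$ and $Y\in\fv$ span the two nilpotent lines. The subalgebras $\fe,\fv$ lie in the normalizers of these lines, so $\operatorname{ad}[X,Y]$ preserves both. Apply Lemma~\ref{L:extra}(a).

In kind $(o,o)$, regard $\aff$ as a Borel subalgebra of a second copy of $\fsl_2$. The two embeddings extend to isomorphisms between the copies. Their graphs $\tilde\fe,\tilde\fv\subset\fsl_2\times\fsl_2$ meet $\fg$ in $\fe$ and $\fv$. Every automorphism of $\fsl_2$ fixes a non-zero vector, so $\fk=\tilde\fe\cap\tilde\fv\ne0$. As $\fk\cap\fg=0$, the subalgebra $\fk$ is a line complementary to $\fg$. Thus $\fsl_2\times\fsl_2$ acts on the structure, effectively and with isotropy $\fk$.

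Conversely, suppose that the structure is non-flat and multiply transitive. Then $\fs$ contains a copy of $\fsl_2$ with non-abelian centralizer. By Theorem~\ref{T:DMT} the model is D.7, D.6-3 or D.6-4, and this copy is an ideal of $\fs$. The stabilizers in $\fs$ of the leaves of $E$ and $V$ are listed in \cite[Table A.2]{DMT1}. In D.7 both meet each simple ideal in a nilpotent line. In D.6-3 both meet it trivially. In D.6-4 there is one of each kind, and the triple is unique by Proposition~\ref{P:MT}(5).
\end{proof}

\subsubsection*{One subalgebra is of kind $(s)$}
By duality it is $\fv$. The realization is
\begin{equation}\label{E:realS1}
\p_x+\p_y,\quad x\p_x+y\p_y,\quad x^2\p_x+y^2\p_y,\quad\p_u,\quad u\p_u.
\end{equation}
Here $\fsl_2$ preserves the metric $dx\,dy/d^2$, for which the Hessian of $u$ has components $u_{11}+2p/d$, $u_{12}$, $u_{22}-2q/d$. The invariant systems are
\[
F=2p(k_1\theta-1)/d,\qquad G=2k_2q\theta/d,\qquad H=2q(1+k_3/\theta)/d.
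\]
At $d=p=-q=\theta=1$, the compatibility equations and the quartic are
\begin{gather*}
k_2^2-2k_1k_2-k_1k_3=1,\qquad k_2^2+2k_2k_3-k_1k_3=1,\\
Q=\tfrac12(r-s)^2(3k_1r^2+2k_2rs-3k_3s^2).
\end{gather*}
The solutions form the two lines $k_3=-k_1$, $k_1-k_2=\pm1$ and the conic $k_2=0$, $k_1k_3=-1$.

Analytic continuation changes the sign of $\theta$, and so that of $k$. The automorphism group of $\fg$ is $\mathrm{PSL}_2\times\mathrm{Aff}_1$. The normalizer of $\fv$ in it has one non-identity component, represented by $x\leftrightarrow y$, which sends $k$ to $(-k_3,k_2,-k_1)$. These two involutions generate all equivalences.

The lines therefore give S.1, with $k=(a,a-1,-a)$ and no redundancy. The rest of the conic gives S.2, with $k=(a,0,-1/a)$, $a\ne0,\pm1$ and $a\sim-a\sim1/a$. In all cases $Q\ne0$, so these structures are simply transitive by Lemma~\ref{L:S}.

\subsubsection*{The kind $(n,o)$}
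By duality $\fv$ is of kind $(o)$. It is then the isotropy at $(0,1,0)$ of
\begin{equation}\label{E:realS2}
\p_x,\quad x\p_x+y\p_y,\quad x^2\p_x+2xy\p_y+y\p_u,\quad\p_u,\quad y\p_y+u\p_u.
\end{equation}
The open orbit is $\rho\ne0$, and the invariant systems are
\begin{gather*}
F=y\big(k_1\rho^3-(4k_2+2)\rho^2q+4k_3\rho q^2+2q^3\big),\\
G=k_2\rho^2-2k_3\rho q-q^2,\qquad H=k_3\rho/y.
\end{gather*}
The normalizer of $\fv$ in $\mathrm{PSL}_2\times\mathrm{Aff}_1$ is the connected group of $\fv$. So the only equivalence is the change of sign of $\rho$, which sends $k$ to $(-k_1,k_2,-k_3)$.

Since $\fe$ is of kind $(n)$, some solution is invariant under $\p_x$. On it $p=F=G=0$, and we fix the sign of $\rho$ so that $\rho=q$ there. Then $k_2=2k_3+1$ and $k_1=4k_3+4$. This line of values of $k$ is disjoint from its image under the sign change. Writing $k_3=a-1$ gives S.3, with no redundancy.

Conversely, S.3 has the solutions $u=u(y)$ with $u'$ a non-zero multiple of $y^{a-1}$. By homogeneity it is compatible. It is not flat: $H_{pp}\ne0$ for $a\ne1$, while for $a=1$ we have $G=p/y$, $H=0$ and $F_{pp}\ne0$.

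The field $y\p_x+2uy\p_y+u^2\p_u$ extends \eqref{E:realS2} to $\fsl_2\times\fsl_2$. It is tangent to the surface $y=u^2$, which is a solution for $a=\frac12$. So the orbit of this surface under $\fsl_2\times\fsl_2$ is still three-dimensional, and the field is an additional symmetry for $a=\frac12$. By Lemma~\ref{L:S}, all other values of $a$ give simply transitive structures.

In S.1--S.3 the subalgebras $\fe$ and $\fv$ are of different kinds. Hence none of these models is self-dual, and duality produces no further identifications.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:algebras}, every triple falls under Section~\ref{S:ideal} or under one of the three subsections above. These four cases involve non-isomorphic Lie algebras. In each case we have shown that, up to duality, a triple either appears in Table~\ref{Tab:main} or has additional symmetries. We have also shown that the entries of the table have no additional symmetries, and we have found all isomorphisms and dualities among them. Since a simply transitive structure and its triple determine each other, the theorem follows.
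\end{proof}

\appendix
\section{Symmetry algebras}

The symmetry algebras of the models T and C are spanned by $\p_x,\p_y,\p_u$ and the two fields below, where $\cE=x\p_x+y\p_y+u\p_u$.
\[
\renewcommand\arraystretch{1.2}
\begin{array}{|l|l||l|l|}\hline
\mbox{T.1}&x\p_x-a\cE,\quad y\p_y-b\cE&\mbox{C.1}&x\p_x+(a-2)\cE,\quad y\p_y+b\cE\\
\mbox{T.2}&x\p_u+\cE,\quad y\p_y-b\cE&\mbox{C.2}&x\p_u-\cE,\quad y\p_y+b\cE\\
\mbox{T.3}&x\p_u+\cE,\quad y\p_u-x\p_y&\mbox{C.3}&x\p_x+(a-2)\cE,\quad y\p_u-\cE\\
\mbox{T.4}&\eqref{E:h4}\mbox{ with }\gamma=a&\mbox{C.4}&x\p_u-\cE,\quad y\p_u-x\p_y\\
\mbox{T.5}&\eqref{E:h4}\mbox{ with }\gamma=-1&\mbox{C.5}&\eqref{E:h4}\mbox{ with }\gamma=2b-2\\
&&\mbox{C.6}&\eqref{E:h4}\mbox{ with }\gamma=a\\ \hline
\end{array}
\]
The symmetry algebra of R is spanned by
\[
\p_y,\quad\p_u,\quad x\p_y+\tfrac12x^2\p_u,\quad\p_x+y\p_u,\quad x\p_x+(a+1)y\p_y+(a+2)u\p_u+N_a,
\]
where $N_1=\frac12x^2\p_y+\frac13x^3\p_u$, $N_{-1}=-x\p_u$, and $N_a=0$ otherwise. Generators for the other models are \eqref{E:realA} for A.1 and A.2, \eqref{E:realB} for B.1 and B.2, \eqref{E:realS1} for S.1 and S.2, and \eqref{E:realS2} for S.3.

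\begin{thebibliography}{9}

\bibitem{DKR} B.~Doubrov, B.~Komrakov and M.~Rabinovich, \emph{Homogeneous surfaces in the three-dimensional affine geometry}, in: Geometry and Topology of Submanifolds VIII, World Scientific, 1996, 168--178.

\bibitem{DMT1} B.~Doubrov, A.~Medvedev and D.~The, \emph{Homogeneous integrable Legendrian contact structures in dimension five}, J. Geom. Anal. \textbf{30} (2020); arXiv:1411.3288. Numbering refers to the arXiv version.

\bibitem{DMT2} B.~Doubrov, A.~Medvedev and D.~The, \emph{Homogeneous Levi non-degenerate hypersurfaces in $\bbC^3$}, Math. Z. \textbf{297} (2021); arXiv:1711.02389.

\bibitem{DMeT} B.~Doubrov, J.~Merker and D.~The, \emph{Classification of simply-transitive Levi non-degenerate hypersurfaces in $\bbC^3$}, Int. Math. Res. Not. (2022); arXiv:2010.06334.

\bibitem{EE} M.~Eastwood and V.~Ezhov, \emph{On affine normal forms and a classification of homogeneous surfaces in affine three-space}, Geom. Dedicata \textbf{77} (1999), 11--69.

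\bibitem{KL} I.~Kossovskiy and A.~Loboda, \emph{Classification of homogeneous strictly pseudoconvex hypersurfaces in $\bbC^3$}, preprint, 2019.

\bibitem{Lob} A.~V.~Loboda, \emph{Holomorphically homogeneous real hypersurfaces in $\bbC^3$}, Trans. Moscow Math. Soc. \textbf{81} (2020).

\end{thebibliography}

\end{document}
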